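# Convergence of R-Learning in Average-Reward Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

## Abstract

R-learning, introduced by Schwartz in 1993, is the original counterpart of Q-learning for the average-reward criterion. Convergence has since been proved for several algorithms designed to replace it, but not for R-learning itself. We show that R-learning converges in every finite communicating Markov decision process, provided that the gain estimate has a small enough step size relative to that of the action values. Almost surely, the gain estimate tends to the optimal gain, the action values approach the solution set of the optimality equation, and the greedy policies are eventually optimal. The result holds along a single trajectory, under any sufficiently exploratory behavior, with no visit counts, projection or boundedness assumption. Two counterexamples delimit it. Convergence can fail at any prescribed step-size ratio if exploration is too uneven. It can also fail at arbitrarily small ratios if greediness is tested after the action value is updated, which is the order printed in the textbook pseudocode. The proof adapts the approximate-monotonicity argument of Sayin, Zhang and Ozdaglar (2022) for fictitious play in Markov games to a setting with neither discounting nor synchronous updates.

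## 1 Introduction

The long-run average reward, or *gain*, is the standard objective for Markov decision processes (MDPs) that run indefinitely, such as queueing, inventory and maintenance systems (Puterman, 1994). Schwartz (1993) proposed *R-learning* as a model-free method for this objective. It performs undiscounted Q-learning on rewards from which an estimate of the optimal gain has been subtracted. It corrects that estimate by the same temporal-difference (TD) error, but only at steps where a greedy action is taken. The method was studied empirically by Mahadevan (1996) and is the average-reward algorithm presented by Sutton and Barto (1998, §6.7).

The lack of a convergence proof was noted by Mahadevan (1996) and again by Wan, Naik and Sutton (2021). The usual tools run into three difficulties. The undiscounted Bellman operator is not a contraction. The gain update is discontinuous in the action values. Finally, update frequencies change with the greedy policy, so the iterates do not follow a single differential equation. The existing theory treats other algorithms, which avoid the last two difficulties by design. This leaves the following question:

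> *Does R-learning, run along one exploratory trajectory, learn the optimal gain and an optimal policy?*

Our approach comes from learning in games. Sayin, Zhang and Ozdaglar (2022) prove convergence of fictitious play in single-controller identical-interest Markov games, where contraction is also unavailable. They show that the value estimates become *asymptotically monotone*: the largest decrease over any later time window vanishes. We use the same quantity to control the *sign* of the Bellman residuals.

**Contributions.** We answer the question affirmatively for all finite communicating MDPs, under two-timescale step sizes and under proportional step sizes with a small ratio (Theorem 3). To our knowledge, this is the first convergence proof for R-learning. The main step shows that, while the gain estimate is held fixed, *every* Bellman residual eventually has the sign of the gain error, however unevenly the entries are updated. The gain can therefore be learned from any sufficiently frequent subset of steps selected before their outcomes are seen. This also gives convergence of Differential Q-learning and of a scaled form of RVI Q-learning without visit counts (Corollary 4). We then show that neither the timing of the greedy test nor the restriction on the step-size ratio can be dropped (Propositions 5 and 6).

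### 1.1 Related work

**Average-reward Q-learning.** Singh (1994) proposed variants of R-learning, also without convergence proofs. Abounadi, Bertsekas and Borkar (2001) introduced and analyzed relative value iteration (RVI) Q-learning. Wan, Naik and Sutton (2021) did the same for Differential Q-learning, which updates the gain at every step. Wan, Yu and Sutton (2024) extended the analysis of both algorithms to weakly communicating MDPs. In these two algorithms, the gain estimate is a fixed Lipschitz function of the action values. The proofs use step sizes indexed by visit counts, together with balance conditions going back to Borkar (1998), to reduce the iteration to a synchronous differential equation. They do not apply to R-learning.

**Step sizes without visit counts.** For policy evaluation, Blaser, Wang and Zhang (2026) give conditions under which differential TD learning converges with a global step size. Antrobius and Zhang (2026) show that it can diverge off-policy. Proposition 6 exhibits an instability of this kind for R-learning, and we do not claim the phenomenon as new. Our positive result concerns control, where the dynamics are nonlinear and the update frequencies need not converge.

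**Monotonicity in place of contraction.** Approximate monotonicity underlies the analysis of fictitious play by Monderer and Shapley (1996). It was developed for Markov games by Baudin and Laraki (2022) and Sayin, Zhang and Ozdaglar (2022), and Tsitsiklis (2002) used one-sided residual bounds for optimistic policy iteration. Those residual bounds rely on a discount factor below one. The compactness step in Lemma 8 is a continuous-time relative of the argument of Tseng, Bertsekas and Tsitsiklis (1990) for partially asynchronous nonexpansive iterations.

### 1.2 Organization

The model is in §2 and the algorithm in §3. The results and the proof of convergence are in §4, followed by a discussion in §5. The appendices prove the lemmas and the two counterexamples.

## 2 Average-Reward Markov Decision Processes

Let $S$ and $A$ be finite sets of states and actions, and let $I=S\times A$. At stage $k=0,1,\dots$ the agent is in state $s_k$ and takes action $a_k$. Write $i_k=(s_k,a_k)$, and let $\mathcal F_k$ be the history up to and including the choice of $a_k$. Given $\mathcal F_k$, the next state has law $p(\cdot\mid i_k)$ and the reward $r_k$ has mean $r(i_k)$. We assume $|r_k|\le R$.

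The MDP is *communicating*: every state can be reached from every other with positive probability under some sequence of actions. Let $p_{\min}$ be the smallest positive transition probability. Define

$$(TQ)(s,a)=r(s,a)+\sum_{s'}p(s'\mid s,a)\max_{a'}Q(s',a').$$

The optimal gain $\rho^*$ does not depend on the initial state, and the solution set

$$\mathcal Q=\{Q\in\mathbb R^I:\ TQ-\rho^*=Q\}$$

is nonempty (Puterman, 1994, Chapters 8–9). Scalars are added to vectors entrywise. The set $\mathcal Q$ is closed and invariant under adding constants, but its elements need not differ by constants only. With $\|\cdot\|$ the maximum norm, put

$$H(Q)=TQ-\rho^*-Q,\qquad D(Q)=\min_{h\in\mathcal Q}\|Q-h\|.$$

The operator $T$ satisfies

$$\min_j(Q-Q')_j\le (TQ-TQ')_i\le\max_j(Q-Q')_j\qquad\text{for all } i. \tag{1}$$

In particular, $\|H(Q)\|\le 2D(Q)$.

## 3 R-Learning

The agent maintains action values $Q_k$ and a gain estimate $\rho_k$. After each transition it computes

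$$\delta_k=r_k-\rho_k+\max_a Q_k(s_{k+1},a)-Q_k(i_k)$$

and updates

$$Q_{k+1}(i_k)=Q_k(i_k)+\alpha_k\delta_k,\qquad \rho_{k+1}=\rho_k+\beta_k\chi_k\delta_k. \tag{2}$$

The other entries of $Q_k$ are unchanged. R-learning uses the selector

$$\chi_k=\mathbf 1\{Q_k(s_k,a_k)=\max_aQ_k(s_k,a)\}. \tag{3}$$

Our analysis allows any $\mathcal F_k$-measurable $\chi_k\in\{0,1\}$. The behavior may depend on the whole history, subject to the following condition.

**Definition 1 (Exploration).** *The process is $(N,q)$-exploring, with $q>0$, if for every $k$ each of the following events has conditional probability at least $q$ given $\mathcal F_k$:*

- *for each fixed $i\in I$, the event that $i_j=i$ for some $j\in\{k+1,\dots,k+N\}$;*
- *the event that $\chi_j=1$ for some $j\in\{k+1,\dots,k+N\}$.*

Suppose that every action always has probability at least $\varepsilon>0$, as under the usual randomized greedy rules. Following a shortest path to each state shows that R-learning is then $(N,q)$-exploring with $N=|S|$ and $q=(\varepsilon p_{\min})^{|S|}$.

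**Remark 2 (Comparison to related learning rules).** Updating the gain only when the agent chose not to explore is another admissible selector. For a constant ratio $\beta_k/\alpha_k=\eta$, the choice $\chi_k\equiv1$ gives Differential Q-learning. The choice $\chi_k=\mathbf 1\{i_k=i^\circ\}$ with $\rho_0=\eta Q_0(i^\circ)$ gives RVI Q-learning with reference function $\eta Q(i^\circ)$.

The pseudocode of Sutton and Barto (1998, §6.7), executed in the printed order, tests greediness after updating $Q$:

$$\rho_{k+1}=\rho_k+\beta_k\mathbf 1\{Q_{k+1}(i_k)=\max_aQ_{k+1}(s_k,a)\}\Big(r_k-\rho_k+\max_aQ_{k+1}(s_{k+1},a)-\max_aQ_{k+1}(s_k,a)\Big). \tag{4}$$

This selector is not $\mathcal F_k$-measurable, because it depends on the outcome of the step.

## 4 Convergence Results and Proofs

**Theorem 3.** *For every finite communicating MDP and every $(N,q)$ there is $\bar\eta>0$ with the following property. Suppose that the process (2) is $(N,q)$-exploring and that its deterministic step sizes satisfy:*

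*(i) $\alpha_k\in(0,1]$ is nonincreasing and $\sum_k\alpha_k^2<\infty$;*

*(ii) $\beta_k>0$ and $\sum_k\beta_k=\infty$;*

*(iii) $\eta_k:=\beta_k/\alpha_k$ is nonincreasing and its limit is less than $\bar\eta$.*

*Then, from every initialization, almost surely*

$$\lim_{k\to\infty}\rho_k=\rho^*\qquad\text{and}\qquad\lim_{k\to\infty}D(Q_k)=0. \tag{5}$$

*Furthermore, almost surely, for all large $k$ every deterministic policy that is greedy for $Q_k$ has gain $\rho^*$ from every state.*

Two-timescale step sizes need no tuning. For example, $\alpha_k=(k+1)^{-a}$ and $\beta_k=(k+1)^{-b}$ with $\frac12<a<b\le1$ work in every communicating MDP. If $\mathcal Q$ consists of the translates of one vector, then (5) says that all differences $Q_k(i)-Q_k(j)$ converge to the corresponding differences of that vector.

**Corollary 4.** *Suppose that the hypotheses of Theorem 3 hold with $\eta_k\equiv\eta$. Then Differential Q-learning and the RVI Q-learning of Remark 2 satisfy (5) and have bounded iterates, almost surely. If $\mathcal Q$ consists of the translates of one vector, then $Q_k$ converges almost surely.*

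*Proof.* The two algorithms conserve $\rho_k-\eta\sum_iQ_k(i)$ and $\rho_k-\eta Q_k(i^\circ)$, respectively. This determines the additive constant in (5). Boundedness follows because $\mathcal Q$ has bounded span, by Lemma 7 below. ∎

The next two results, proved in Appendices E and F, show that the hypotheses matter. In both, $\alpha_k$ satisfies (i), $\sum_k\alpha_k=\infty$, and $\beta_k=\eta\alpha_k$.

**Proposition 5 (Testing after the update).** *There is a one-state MDP with $\rho^*=\frac12$ for which the following holds. Let the agent act greedily with probability $\frac12$ and uniformly otherwise, start from $Q_0=0$ and $\rho_0=1$, and update the gain by (4). Then, with probability tending to one as $\eta\to0$, we have $\rho_k\ge0.98$ for all $k$, and a suboptimal action is greedy infinitely often.*

Subtracting one from all rewards gives the same failure from the zero initialization.

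**Proposition 6 (The ratio must be restricted).** *There is a communicating MDP such that every $\eta>0$ admits a stationary behavior policy of full support with the following property. If $\alpha_0(1+\eta)<1$, then for Lebesgue-almost every $(Q_0,\rho_0)$, R-learning (2)–(3) violates (5) almost surely.*

### 4.1 Proof of Theorem 3

We first study the action values with the noise removed and the gain estimate frozen. We then transfer the conclusions to (2), one time window at a time.

The first lemma relates the residual to the distance from $\mathcal Q$. It is proved in Appendix A.

**Lemma 7.** *There is $C_0$ such that, for all $Q$,*

$$\max_iQ(i)-\min_iQ(i)\le C_0\big(1+\|H(Q)\|\big),\qquad D(Q)\le C_0\|H(Q)\|.$$

Fix $\kappa=q/(2N)$. A *clock* is a measurable map $d:[0,\infty)\to[0,1]^I$ such that $\int_t^{t+1}d_i\ge\kappa$ for all $t$ and $i$. Given a clock and a constant $\rho$, the *frozen dynamic* is

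$$\dot x_i(t)=d_i(t)\,y_i(t),\qquad y(t):=Tx(t)-\rho-x(t). \tag{6}$$

Its right-hand side is Lipschitz in $x$, so it has a unique absolutely continuous solution from each initial point. Write $g=\rho^*-\rho$ for the gain error, so that $\|y\|\le2D(x)+|g|$. The constants in the next two lemmas are uniform over all clocks.

The frozen dynamic approaches $\mathcal Q$ up to an error proportional to $|g|$. The proof is in Appendix B.

**Lemma 8.** *There is $\tau_1\ge1$ such that every solution of (6) satisfies*

$$D(x(t))\le2^{-\lfloor t/\tau_1\rfloor}D(x(0))+3\tau_1|g|\qquad\text{for all }t\ge0.$$

This bounds the size of the residuals. To learn the gain from a selected subset of them, we also need their sign. Suppose $g>0$ and consider the largest future decrease

$$U(t)=\sup\{x_i(u)-x_i(u'):\ i\in I,\ t\le u\le u'\}. \tag{7}$$

**Remark 9 (Challenge due to the absence of discounting).** Sayin, Zhang and Ozdaglar (2022) show that the analogue of $U$ vanishes by means of a recursion for the smallest residual. That recursion uses synchronous updates, and its contraction factor equals one when the discount factor does. Here the gain error supplies the contraction. It forces every entry of $x$ to keep reaching new heights, and an entry at a new height has a nonnegative residual.

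We will show that, for a suitable $L$,

$$\boxed{U(t+L)\le(1-e^{-L})\,U(t),\qquad \min_i y_i(t+L)\ge\frac{e^{-L}}{L}\,g-U(t).} \tag{8}$$

These inequalities give the central lemma, proved in Appendix C.

**Lemma 10.** *For every $K>0$ there are $\tau_2,c>0$ such that, if $g\ne0$ and $D(x(0))\le K|g|$, then*

$$y_i(t)/g\ge c\qquad\text{for all }i\in I\text{ and }t\ge\tau_2.$$

We now return to (2). Put

$$t_k=\sum_{j<k}\alpha_j,\qquad g_k=\rho^*-\rho_k,\qquad Z_k=D(Q_k)+|g_k|.$$

Conditions (ii) and (iii) imply $t_k\to\infty$. On $[t_k,t_{k+1})$ define $d_i(t)=\mathbf 1\{i_k=i\}$ and $\chi(t)=\chi_k$. We take $\bar\eta\le1$, so that $\eta_k\le1$ for large $k$. The next lemma is proved in Appendix D.

**Lemma 11.** *Almost surely, $\int_t^{t+1}d_i\ge\kappa$ and $\int_t^{t+1}\chi\ge\kappa$ for all $i$ and all large $t$.*

*Moreover, fix $\tau>0$. There are a constant $C$, depending only on $\tau$ and the MDP, and random numbers $\zeta_k\to0$ almost surely, for which the following holds for all large $k$. Let $(x,y)$ solve (6) with these rates $d$, with $\rho=\rho_k$ and $x(t_k)=Q_k$. Set $\omega_k=\eta_kZ_k+\zeta_k(1+Z_k)$. Whenever $l\ge k$ and $t_l-t_k\le\tau+1$,*

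$$\|Q_l-x(t_l)\|+|\rho_l-\rho_k|\le C\omega_k, \tag{9}$$

$$\Big|\rho_l-\rho_k-\sum_{j=k}^{l-1}\beta_j\chi_j\,y_{i_j}(t_j)\Big|\le C\eta_k\omega_k. \tag{10}$$

We choose the constants in the following order. Let $K=18\tau_1$, and take $\tau_2,c$ from Lemma 10 applied with $2K$. Let $B=4K+6\tau_1+1$. Choose $\tau\ge\tau_1$ such that

$$c\kappa(\tau-\tau_2-2)\ge B(\tau_2+1)+2. \tag{11}$$

From here on, $C$ denotes constants that depend only on the MDP and $(N,q)$. The threshold $\bar\eta$ is chosen last, small relative to these constants.

Let $k_0=0$, and let $k_{n+1}$ be the first index with $t_{k_{n+1}}-t_{k_n}\ge\tau$. Fix a large $n$ and write $k=k_n$ and $l=k_{n+1}$. Define

$$\Phi_k=\max\{|g_k|,\ D(Q_k)/K\}.$$

Lemma 8 and (9) give

$$D(Q_l)/K\le\tfrac23\Phi_k+C\omega_k. \tag{12}$$

Let $\Sigma$ denote the sum in (10). Lemma 8 gives $\|y\|\le C\Phi_k$ on the window, so $|\Sigma|\le C\eta_k\Phi_k$. There are two cases.

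*Case 1: $|g_k|>\Phi_k/2$.* Then $D(Q_k)\le2K|g_k|$, so Lemma 8 gives $\|y\|\le B|g_k|$. The steps with $t_j<t_k+\tau_2$ have total $\alpha$-mass at most $\tau_2+1$. At every remaining step, $y_{i_j}(t_j)/g_k\ge c$ by Lemma 10. Over those steps, $\sum\alpha_j\chi_j\ge\kappa(\tau-\tau_2-2)$ by Lemma 11. Therefore, by (11),

$$\Sigma/g_k\ \ge\ -\eta_kB(\tau_2+1)+\eta_l\,c\kappa(\tau-\tau_2-2)\ \ge\ 2\eta_k-C(\eta_k-\eta_l).$$

Also $\Sigma/g_k\le1$ when $\bar\eta$ is small. Hence

$$|g_k-\Sigma|\le\big(1-2\eta_k+C(\eta_k-\eta_l)\big)\Phi_k. \tag{13}$$

*Case 2: $|g_k|\le\Phi_k/2$.* Then $|g_k-\Sigma|\le(\frac12+C\eta_k)\Phi_k$, so (13) again holds when $\bar\eta$ is small.

In both cases, (10) gives $|g_l|\le|g_k-\Sigma|+C\eta_k\omega_k$. Now fix $\theta>0$. We have

$$\omega_k\le(K+1)(\eta_k+\zeta_k)\Phi_k+\zeta_k.$$

We can therefore choose $\bar\eta\le\frac16$, independently of $\theta$, so that $C\omega_k\le\frac16\max\{\Phi_k,\theta\}$ for all large $k$. Combining this with (12) and (13) yields, for all large $n$,

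$$\boxed{\Phi_{k_{n+1}}\le\big(1-\eta_{k_n}+C(\eta_{k_n}-\eta_{k_{n+1}})\big)\max\{\Phi_{k_n},\theta\}.} \tag{14}$$

Any product of consecutive factors in (14) is at most $\exp(C\bar\eta-\sum\eta_{k_n})$, where the sum runs over the same indices. Moreover $\sum_n\eta_{k_n}=\infty$, because each window has $\beta$-mass at most $(\tau+1)\eta_{k_n}$. Iterating (14) gives $\limsup_n\Phi_{k_n}\le\theta e^{C\bar\eta}$. Since $\theta$ is arbitrary, $\Phi_{k_n}\to0$. Lemma 8 and (9) extend this to the indices inside the windows, which proves (5).

Finally, let $\mu$ be a deterministic policy greedy for $Q_k$, with reward vector $r_\mu$ and transition matrix $P_\mu$. For $V=\max_aQ_k(\cdot,a)$ we have

$$r_\mu+P_\mu V-V\ge\rho^*-\|H(Q_k)\|.$$

Averaging along the chain shows that $\mu$ has gain at least $\rho^*-2D(Q_k)$ from every state. There are finitely many deterministic policies, so for large $k$ this gain equals $\rho^*$. ∎

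## 5 Discussions and Conclusions

R-learning learns the optimal gain and an optimal policy in communicating MDPs when its gain estimate moves slowly enough and greediness is tested before the update. The reason is that the action values become monotone, so that the TD errors point, in conditional mean, toward the optimal gain. Several questions are not answered here.

- **An explicit threshold.** Lemma 8 uses compactness, so we obtain neither a formula for $\bar\eta$ nor a convergence rate. Proposition 6 shows that $\bar\eta$ must depend on the exploration parameters.
- **Convergence to one solution.** Theorem 3 gives convergence to the set $\mathcal Q$. For R-learning it does not control the common additive level of $Q_k$, or select a point when $\mathcal Q$ has further degrees of freedom.
- **Average-payoff games.** Lemmas 8 and 10 use only (1), the existence of a solution, and the error bound of Lemma 7. They may therefore be useful for learning in zero-sum Markov games with average payoffs.

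## Appendix A. Proof of Lemma 7

Both $H$ and $D$ are unchanged by adding a constant to $Q$. We may therefore assume that $V=\max_aQ(\cdot,a)$ has minimum zero. With $b=R+|\rho^*|+\|H(Q)\|$,

$$\Big|Q(s,a)-\sum_{s'}p(s'\mid s,a)V(s')\Big|\le b.$$

Thus $p_{\min}V(s')\le V(s)+b$ whenever $p(s'\mid s,a)>0$ for some $a$. Following paths from a minimizer of $V$ gives $\|V\|\le Cb$, and hence $\|Q\|\le Cb$. This proves the span bound. It also gives $D(Q)\le C(1+\|H(Q)\|)$.

For each deterministic policy $\mu$, the vectors $Q$ for which $\mu$ is greedy form a polyhedron $\mathcal P_\mu$ on which $H$ is affine. Hoffman's (1952) bound states that the distance to the nonempty solution set of a finite system of linear equations and inequalities is at most a constant times the largest violation. If $\mathcal P_\mu$ meets $\mathcal Q$, it gives $D\le C\|H\|$ on $\mathcal P_\mu$.

Otherwise $H(\mathcal P_\mu)$ is a closed polyhedron not containing zero. Then $\|H\|$ is bounded away from zero on $\mathcal P_\mu$, and $D\le C(1+\|H\|)$ implies $D\le C'\|H\|$ there. Finitely many such polyhedra cover $\mathbb R^I$. ∎

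## Appendix B. Proof of Lemma 8

We use two elementary facts about absolutely continuous functions. Differential inequalities are understood almost everywhere.

**(F1)** If $\dot f\le d_i(b-f)$ on $[u,u']$ for a constant $b$, then $f(u')\le wf(u)+(1-w)b$, where $w=\exp(-\int_u^{u'}d_i)$. The same holds with both inequalities reversed. We always have $w\ge e^{-(u'-u)}$, and $w\le e^{-\kappa}$ if $u'-u\ge1$.

**(F2)** If $\dot z_i\le d_i(b+\max_jz_j-z_i)$ for all $i$, with $b\ge0$, then $\max_jz_j(t)-bt$ is nonincreasing. Indeed, at almost every time the derivative of the maximum is that of a maximizing entry.

By (1) and (F2), two solutions of (6) with the same clock and parameters $\rho,\rho'$ satisfy

$$\|x(t)-x'(t)\|\le\|x(0)-x'(0)\|+t|\rho-\rho'|. \tag{15}$$

When $g=0$, the elements of $\mathcal Q$ are rest points, so $D(x(t))$ is nonincreasing.

It suffices to find $\tau_1$ such that $D(x(\tau_1))\le\frac12D(x(0))$ whenever $g=0$. For general $g$, (15) then gives

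$$D(x(t+\tau_1))\le\tfrac12D(x(t))+\tau_1|g|,\qquad D(x(t+u))\le D(x(t))+u|g|,$$

and the lemma follows by iteration.

Suppose that no such $\tau_1$ exists. Then there are solutions $x^n$ with $g=0$ and clocks $d^n$ such that $D(x^n(n))>b_n/2$, where $b_n=D(x^n(0))>0$. Let $h^n\in\mathcal Q$ be nearest to $x^n(0)$, and define

$$z^n=\frac{x^n-h^n}{b_n},\qquad F^n(z)=\frac{T(h^n+b_nz)-Th^n}{b_n}.$$

Each $F^n$ satisfies (1) and $F^n(0)=0$. Also $\|z^n\|\le1$ and $\dot z^n_i=d^n_i(F^nz^n-z^n)_i$. By Lemma 7, $\|F^nz^n-z^n\|\ge1/(2C_0)$ on $[0,n]$.

Along a subsequence, $F^n$ and $z^n$ converge locally uniformly, by the Arzelà–Ascoli theorem, and $d^n$ converges weak-* in $L^\infty$. The integral form of the equation passes to the limit. We obtain a map $F$ satisfying (1), a clock $d$, and a bounded $z$ with

$$\dot z_i=d_i(Fz-z)_i,\qquad\|Fz(t)-z(t)\|\ge\frac1{2C_0}\quad\text{for all }t\ge0. \tag{16}$$

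For this $F$, choose among all clocks and bounded solutions satisfying (16) a pair for which the number of entries of $z$ that are constant in time is largest.

Let $v_i=\liminf_{t\to\infty}z_i(t)$. For every $\epsilon>0$ we eventually have $Fz\ge Fv-\epsilon$, so (F1) gives $v\ge Fv$. Consequently, with $m(t)=\max_i(z_i(t)-v_i)$,

$$\frac{d}{dt}(z_i-v_i)\le d_i\big(m-(z_i-v_i)\big). \tag{17}$$

By (F2), $m(t)$ decreases to a limit $m_\infty\ge0$. If $m_\infty=0$, then $z\to v$, and (F1) gives $Fv=v$. This contradicts (16), so $m_\infty>0$.

Take a subsequential limit $(\tilde d,\tilde z)$ of the time shifts of $(d,z)$ as the shift tends to infinity. It satisfies (16) and (17), with $\max_i(\tilde z_i-v_i)\equiv m_\infty$. By (F1), an entry that is once strictly below this maximum stays strictly below it. Hence some entry satisfies $\tilde z_i\equiv v_i+m_\infty$.

Every constant entry of $z$ remains constant in $\tilde z$ and equals the corresponding entry of $v$. So $\tilde z$ has more constant entries than $z$, a contradiction. ∎

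## Appendix C. Proof of Lemma 10

By Lemma 8, $D(x(t))\le K'|g|$ for all $t$, where $K'=K+3\tau_1$. The rest of the proof uses only this bound and (1). Both are preserved on replacing $x$, $\rho$, $\rho^*$, $\mathcal Q$ by their negatives and $T$ by $x\mapsto-T(-x)$. We may therefore assume $g>0$.

*Step 1: every entry rises over long intervals.* Fix a time $u$, and let $h\in\mathcal Q$ be nearest to $x(u)$. For $z=x-h$, (1) gives

$$\dot z_i\ge d_i\big(g+\min_jz_j-z_i\big).$$

By (F2), $\min_jz_j$ is nondecreasing. By (F1), it rises by at least $\nu g$ in each unit interval, where $\nu=1-e^{-\kappa}$. Hence, for $u'\ge u$,

$$x(u')-x(u)\ge\big(\nu\lfloor u'-u\rfloor-2K'\big)g.$$

Let $L=\lceil(2K'+1)/\nu\rceil$. With $U$ as in (7), we obtain $0\le U(t)\le2K'g$ and

$$x(u')\ge x(u)+g\qquad\text{whenever }u'-u\ge L. \tag{18}$$

Write $f=Tx-\rho$, so that $y=f-x$ and $\dot x_i=d_i(f_i-x_i)$. By (1),

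$$f(u')\ge f(u)-U(t)\qquad\text{whenever }t\le u\le u'. \tag{19}$$

*Step 2: the largest future decrease contracts.* Suppose that $t+L\le u\le u'$ and $x_i(u')<x_i(u)$. By (18), $x_i(u-L)<x_i(u)$. Let $v$ be the first time in $[u-L,u]$ at which $x_i$ reaches the level $x_i(u)$.

Then $y_i(v)\ge0$, since otherwise $x_i$ would be nonincreasing just before $v$. Also $u'-v<L$ by (18). On $[v,u']$, (19) gives

$$f_i\ge f_i(v)-U(t)\ge x_i(v)-U(t).$$

By (F1),

$$x_i(u)-x_i(u')=x_i(v)-x_i(u')\le(1-e^{-L})U(t).$$

This is the first inequality in (8).

*Step 3: the residuals become positive.* Let $u=t+L$ and fix $i$. By (18) and $0\le d_i\le1$, some $v\in[t,u]$ has $y_i(v)\ge g/L$. Put $b=f_i(u)+U(t)$. By (19), $f_i\le b$ on $[v,u]$. In particular,

$$x_i(v)=f_i(v)-y_i(v)\le b-g/L.$$

Now (F1) gives $x_i(u)\le b-e^{-L}g/L$, which is the second inequality in (8).

Set $c=e^{-L}/(2L)$ and choose $n$ with $2K'(1-e^{-L})^n\le c$. Then $U(t)\le cg$ for $t\ge nL$, and $y_i(t)\ge cg$ for $t\ge\tau_2:=(n+1)L$. ∎

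## Appendix D. Proof of Lemma 11

*Update frequencies.* Fix one of the events in Definition 1. Let $X_j$ indicate that it occurs in the block $\{jN+1,\dots,(j+1)N\}$, so that $\mathbb E[X_j\mid\mathcal F_{jN}]\ge q$. The martingale

$$\sum_j\alpha_{(j+1)N}\big(X_j-\mathbb E[X_j\mid\mathcal F_{jN}]\big)$$

is bounded in $L^2$ and converges almost surely. Block $j$ contributes at least $\alpha_{(j+1)N}X_j$ to the relevant integral. Since $\alpha_k$ decreases to zero, the sum of $\alpha_{(j+1)N}$ over the blocks contained in $[t,t+1]$ tends to $1/N$. The lower limit of the integral is therefore at least $q/N>\kappa$.

*Noise.* Let $\sigma_j=1+Z_j$ and $\xi_j=\delta_j-\mathbb E[\delta_j\mid\mathcal F_j]$, where

$$\mathbb E[\delta_j\mid\mathcal F_j]=(TQ_j-\rho_j-Q_j)(i_j).$$

The span bound in Lemma 7 gives $|\delta_j|+|\xi_j|\le C\sigma_j$. Thus the martingales

$$\sum_j\alpha_j\mathbf 1\{i_j=i\}\frac{\xi_j}{\sigma_j}\quad(i\in I),\qquad\sum_j\alpha_j\chi_j\frac{\xi_j}{\sigma_j}$$

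converge almost surely. Let $\zeta_k$ be $\alpha_k$ plus the supremum of the absolute values of their partial sums starting at $k$. Then $\zeta_k\to0$.

For large $j$ we have $|\sigma_{j+1}-\sigma_j|\le C\alpha_j\sigma_j$. On the window, the supremum and total variation of $\sigma_j$ are therefore at most $C\sigma_k$. Those of $\eta_j\sigma_j$ are at most $C\eta_k\sigma_k$, since $\eta_j$ is nonincreasing. Summation by parts gives

$$\Big|\sum_{j=k}^{l-1}\alpha_j\mathbf 1\{i_j=i\}\xi_j\Big|\le C\zeta_k\sigma_k,\qquad\Big|\sum_{j=k}^{l-1}\beta_j\chi_j\xi_j\Big|\le C\eta_k\zeta_k\sigma_k. \tag{20}$$

*Comparison.* By (15), $\|y\|\le CZ_k$ on the window, and so $y$ is $CZ_k$-Lipschitz there. Replacing $y(t)$ by $y(t_j)$ on each $[t_j,t_{j+1})$ changes the integral in (6) by at most $C\alpha_kZ_k$.

Let $E_j=\|Q_j-x(t_j)\|+|\rho_j-\rho_k|$. By (1),

$$\big|\mathbb E[\delta_j\mid\mathcal F_j]-y_{i_j}(t_j)\big|\le2E_j. \tag{21}$$

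Summing the updates (2) and using (20) gives

$$E_l\le4\sum_{j=k}^{l-1}\alpha_jE_j+C\eta_kZ_k+C\zeta_k\sigma_k.$$

The discrete Gronwall inequality yields (9). Substituting (9), (20) and (21) into the gain update yields (10). ∎

## Appendix E. Proof of Proposition 5

There are $m=30000$ actions, with rewards in $\{0,1\}$. Action 1 pays one with probability $\frac12$, and every other action does so with probability $\frac13$. Assume $\eta\le1/5000$. With one state, (4) adds $\beta_k(r_k-\rho_k)$ to $\rho_k$ when the test passes. In particular, $\rho_k\in[0,1]$.

The idea is that a zero reward usually removes an action from first place, so the gain update sees almost only ones. Define

$$V_k=\max_aQ_k(a),\qquad W_k=V_k-\frac1m\sum_aQ_k(a),\qquad b_k=V_k-Q_k(a_k),$$

$$\Delta_k=V_{k+1}-V_k,\qquad\ell_k=\frac{\rho_{k+1}-\rho_k}{\eta}-\Delta_k.$$

There are four possibilities at each step.

- A greedy action passes the test. Then $\Delta_k=\alpha_k(r_k-\rho_k)$ and $\ell_k=0$.
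- A greedy action fails. Then $\ell_k=-\Delta_k$ is its previous lead over the other actions, which is less than $\alpha_k\rho_k$.
- A nongreedy action passes. Then $\ell_k=(1-\alpha_k)b_k$ and $\Delta_k=\alpha_k(r_k-\rho_k)-\ell_k\ge0$.
- A nongreedy action fails. Then $\ell_k=\Delta_k=0$.

In every case, $0\le\ell_k\le\alpha_k$ and $-\alpha_k\le\Delta_k\le\alpha_k(1-\rho_k)$.

Let $\lambda=1/96$ and $Y_k=\rho_k/\eta-(1+\lambda)W_k$. Since $\delta_k\ge b_k-1$,

$$Y_{k+1}-Y_k\ \ge\ J_k:=\ell_k-\lambda\Delta_k+\frac{(1+\lambda)\alpha_k}{m}\big(\min\{b_k,4m\}-1\big),$$

and $|J_k|\le6\alpha_k$. Write $\mathbb E_k$ for expectation given the history before $a_k$ is chosen. We claim that

$$0.99\le\eta Y_k\le0.994\quad\Longrightarrow\quad\mathbb E_k[J_k+J_{k+1}]\ge-(\alpha_k-\alpha_{k+1})-\alpha_k^2. \tag{22}$$

Under this hypothesis, $u:=1-\rho_k\le0.01$. With conditional probability at least $1/24$, steps $k$ and $k+1$ are both greedy and yield rewards one and zero, in that order. On this event the lead after step $k$ is at least $\alpha_ku$. If step $k+1$ fails the test, then $\ell_{k+1}\ge\alpha_{k+1}u$. If it passes, then $-\lambda\Delta_{k+1}=\lambda\alpha_{k+1}\rho_{k+1}\ge\alpha_{k+1}u$.

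On every outcome, the positive parts of $\Delta_k$ and $\Delta_{k+1}$ sum to at most $2\alpha_ku+\alpha_k^2$. Therefore

$$\mathbb E_k\big[\ell_k+\ell_{k+1}-\lambda(\Delta_k+\Delta_{k+1})\big]\ge\frac{\alpha_ku}{48}-(\alpha_k-\alpha_{k+1})-\alpha_k^2.$$

It remains to bound the last terms of $J_k$ and $J_{k+1}$. If $W_k\ge4$, uniform exploration gives $\mathbb E_k\min\{b_k,4m\}\ge2$, so their expected sum is nonnegative. If $W_k<4$, their sum is at least $-3\alpha_k/m$. In that case $\rho_k\le0.995$, so $u/48\ge1/9600>3/m$. This proves (22).

Let $M$ be the martingale obtained by centering the sums $J_k+J_{k+1}$ over even $k$. Its variance is at most $144\sum\alpha_k^2$. We have $\eta Y_0=1$. Suppose that $\eta Y$ falls below $0.99$ at some even time. Consider the first such time and the last preceding even time at which $\eta Y>0.994$. Applying (22) at the even times between them gives

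$$0.004/\eta\le13+\sum_k\alpha_k^2+2\sup|M|.$$

By Doob's inequality, the probability of this event tends to zero as $\eta\to0$. Outside it, $\rho_k\ge\eta Y_k\ge0.99$ at even times, and so $\rho_k\ge0.98$ at all times.

Finally, suppose that action 1 is the only greedy action from some time on. The test then passes exactly when $a_k=1$, so $\rho_k$ is a Robbins–Monro average of that action's rewards. Almost surely on this event, $\rho_k\to\frac12$. Hence, almost surely on the event that $\rho_k\ge0.98$ for all $k$, a suboptimal action is greedy infinitely often. ∎

## Appendix F. Proof of Proposition 6

The states are $0,1,2$ and 105 leaves. Action *go* pays zero and moves along $\text{leaf}\to2\to1\to0\to0$. Let $P$ be its transition matrix. Action *reset* pays $-1$ and moves to a uniformly random state.

Clearly $\rho^*=0$. Any solution $V$ of the optimality equation is nonincreasing along *go* transitions, while the successor of a maximizer of $V$ is again a maximizer. Thus $V$ is constant, and in every element of $\mathcal Q$ the action *go* exceeds *reset* by one.

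If (5) holds, then *go* is eventually the only greedy action at every state. From then on, the vector $y_k=(P-\mathrm{Id})Q_k(\cdot,\text{go})-\rho_k$ tends to zero and satisfies

$$y_{k+1}=\big(\mathrm{Id}+\alpha_k\mathbf 1\{a_k=\text{go}\}\,G\,e_{s_k}e_{s_k}^{\top}\big)y_k,\qquad G=P-\mathrm{Id}-\eta\mathbf 1\mathbf 1^{\top}. \tag{23}$$

*An unstable mean matrix.* Let $\Lambda=\operatorname{diag}(M,1,\dots,1)$, with $M$ in the position of state $0$. For $z\notin\{0,-1\}$, set $w=1+z$ and

$$u_0=-M/z,\qquad u_j=(u_{j-1}-1)/w\quad(j=1,2,3).$$

Assign $u_3$ to every leaf. Direct substitution shows that $\Lambda^{-1}u$ is an eigenvector of $G\Lambda$ with eigenvalue $z$ whenever $u_0+u_1+u_2+105u_3=1/\eta$. After multiplication by $-z/M$, this equation reads

$$1+w^{-1}+w^{-2}+105w^{-3}+\varphi(w)/M=0,$$

where $\varphi$ is independent of $M$ and analytic for $w\neq0$. The polynomial $w^3+w^2+w+105$ vanishes at $2+\sqrt{-17}$. By Rouché's theorem, for large $M$ the matrix $G\Lambda$ has an eigenvalue near $1+\sqrt{-17}$. Fix such an $M$.

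Let the behavior choose *go* with probability $\theta M$ at state $0$ and $\theta$ elsewhere. Let $\bar\Lambda$ be the diagonal matrix of the stationary frequencies of the pairs $(s,\text{go})$. As $\theta\to0$, the stationary state distribution tends to the uniform one, so $108\bar\Lambda/\theta\to\Lambda$. For small $\theta$, the matrix $G\bar\Lambda$ therefore has an eigenvalue with positive real part.

*Decaying solutions are exceptional.* The trajectory is an irreducible finite Markov chain that does not depend on the initialization. By its Poisson equation and (i), the series

$$\sum_k\alpha_k\big(\mathbf 1\{i_k=(s,\text{go})\}-\bar\Lambda_{ss}\big)$$

converges almost surely for each $s$. Fix such a trajectory. Summation by parts and Gronwall's inequality show that the products of the matrices in (23), over consecutive windows whose $\alpha$-lengths tend to one, converge to $e^{G\bar\Lambda}$.

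Split $\mathbb R^S=E\oplus E'$ into the invariant subspaces of $e^{G\bar\Lambda}$ corresponding to its eigenvalues of largest modulus and to the others. In suitable norms, this matrix expands $E$ by at least some $a>1$ and expands $E'$ by at most some $a'<a$. Every sufficiently close matrix preserves the cone $\{|y_{E'}|\le|y_E|\}$ and does not decrease $|y_E|$ on it. Hence (23) has a solution, started at a late time, that does not tend to zero.

Since $\alpha_k(1+\eta)<1$, every factor in (23) is invertible. So for each $k$, the initial vectors $y_k$ whose solutions tend to zero form a proper subspace. The linear map $(Q_k,\rho_k)\mapsto y_k$ is onto, so the corresponding pairs $(Q_k,\rho_k)$ form a null set.

Along the fixed trajectory, each step of (2)–(3) is piecewise affine with finitely many pieces. On each piece its determinant is $1-\alpha_k(1+\eta\chi_k)$ or $1-\alpha_k\eta\chi_k$, both of which are nonzero. Preimages of null sets are therefore null. Taking the union over $k$ shows that only a null set of initializations satisfies (5) along this trajectory. Fubini's theorem completes the proof. ∎
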